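# Complete reducibility for multiparameter quantum groups without the Casimir operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andruskiewitsch, Radford and Schneider proved that integrable modules in the category $\mathcal C^{hi}$ are completely reducible, for the pointed Hopf algebra attached to any generic, regular, reduced datum of Cartan type. We give a short proof starting from the defining relations. It uses no Drinfeld double, Hopf pairing, quasi-$R$-matrix or Casimir operator, and no induction on the components of the Dynkin diagram. It works over any field.

## 1. The theorem

Let $k$ be a field and $\Gamma$ an abelian group. For $1\le i\le\theta$ fix elements $K_i,L_i\in\Gamma$ and characters $\chi_i:\Gamma\to k^\times$ with $\chi_j(K_i)=\chi_i(L_j)$. Put
$$q_{ij}=\chi_j(K_i),\qquad p_{ij}=q_{ij}^{-1},\qquad Z_i=K_iL_i .$$
We make the three assumptions of [ARS, §4].

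* *Cartan type:* $q_{ij}q_{ji}=q_{ii}^{a_{ij}}$ for a generalized Cartan matrix $(a_{ij})$.
* *Generic:* no $q_{ii}$ is a root of unity.
* *Regular:* $\chi_1,\dots,\chi_\theta$ are $\mathbb Z$-linearly independent.

Let $\widetilde U$ be the algebra generated by $k\Gamma$ and elements $e_i,f_i$, with relations
$$ge_ig^{-1}=\chi_i(g)e_i,\qquad gf_ig^{-1}=\chi_i(g)^{-1}f_i,\qquad e_if_j-p_{ij}f_je_i=\delta_{ij}(1-Z_i).\tag{1}$$

Let $T=k\langle x_1,\dots,x_\theta\rangle$ be the free algebra, mapped to $\widetilde U$ by $x_i\mapsto f_i$. Give $T\otimes T$ the twisted product in which $(1\otimes x_j)(x_i\otimes1)=p_{ij}\,x_i\otimes x_j$. The algebra map $\Delta:T\to T\otimes T$ with $\Delta x_i=x_i\otimes1+1\otimes x_i$ makes $T$ a coalgebra. Its counit $\varepsilon$ is the constant term. The *Nichols ideal* $I^-\subset T$ is the largest $\mathbb N$-graded ideal and coideal that is zero in degree one. The Nichols ideal $I^+$ of the free algebra on the $e_i$ is defined in the same way, with $q_{ji}$ in place of $p_{ij}$.

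The Hopf algebra of [ARS, Definition 3.3] is
$$U=\widetilde U/(I^+,I^-).$$
The generators used there are $E_i=-\ell_ie_i$ and $F_i=f_iL_i^{-1}$, where the $\ell_i\in k^\times$ are the linking parameters. Of the Hopf structure of $U$ we use only the antipode. It is the anti-automorphism given by
$$S(g)=g^{-1},\qquad S(e_i)=-K_i^{-1}e_i,\qquad S(f_i)=-L_i^{-1}f_i .$$

A *weight module* is a $U$-module $M=\bigoplus_\mu M^\mu$, where $\Gamma$ acts on $M^\mu$ by the character $\mu$. It is *integrable* if all $e_i$ and $f_i$ act locally nilpotently. It lies in $\mathcal C^{hi}$ if each vector is killed by all sufficiently long words in the $e_i$. These properties pass to submodules and quotients.

A character $\lambda$ is *dominant* if $\lambda(Z_i)=q_{ii}^{\lambda_i}$ for some integers $\lambda_i\ge0$. For such $\lambda$ put
$$L(\lambda)=U\Big/\Big(\sum_iUe_i+\sum_iUf_i^{\lambda_i+1}+\sum_{g\in\Gamma}U(g-\lambda(g))\Big).$$
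None of these definitions changes if $e_i,f_i$ are replaced by $E_i,F_i$.

**Theorem** ([ARS, Theorem 4.17]). *Every integrable module in $\mathcal C^{hi}$ is a direct sum of simple modules, each isomorphic to $L(\lambda)$ for some dominant $\lambda$.*

The proof occupies §§3–5. Section 6 adds the classification of the simple integrable modules in $\mathcal C^{hi}$.

## 2. Earlier proofs, and what is new

For symmetrizable Kac–Moody algebras the theorem is due to Kac [K, Theorem 10.7]. For their quantizations it is due to Lusztig [L, 6.2.2], who uses Drinfeld's quantum Casimir operator [D]. The same method was applied to two-parameter quantum groups [BW, BGH] and later to quantum supergroups [CHW]. Multiparameter cases with restricted parameters are treated in [HPR].

Special cases can also be reduced to the theorem of Kac or of Lusztig, by specializing an indeterminate $q$ to $1$ [HK, Chapter 3] or by twisting (see [HPR, MT]). These reductions still rest on a Casimir argument. They also miss some of the present data, such as $a_{12}=a_{21}=-2$ with $q_{22}=-q_{11}$.

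The only proof in full generality that I know is that of [ARS], which follows Lusztig. It has four stages.

1. Realize $U$ as a quotient of a Drinfeld double, and obtain a triangular decomposition and a nondegenerate pairing. This uses earlier theorems of Radford–Schneider and Masuoka [ARS, 3.7–3.11].
2. Form the quasi-$R$-matrix from dual bases and prove its commutation rules [ARS, 3.12–3.15].
3. Construct and normalize the Casimir operator, prove it locally finite, and use its generalized eigenspaces to settle the case of a connected diagram [ARS, 4.1, 4.10, 4.12, 4.15, 4.17].
4. Treat disconnected diagrams by a tensor factorization of $L(\lambda)$ and two inductions on the number of components [ARS, 4.13, 4.15, 4.17].

**What is new** is the proof of Proposition 2 below, which makes all four stages unnecessary. It gives a numerical relation between the weights of two singular vectors, one relation for each component of the diagram. To obtain it, we evaluate one explicit linear map on one vector in two ways. The theorem then follows by a short duality argument. We quote no result from [ARS], and we prove the standard facts on Nichols algebras that we need. The assumption in [ARS] that $k$ is algebraically closed of characteristic zero is not needed.

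**Sources of ideas.** Formula (6) is the Yetter–Drinfeld compatibility condition, written out for a generator. For one-dimensional $M$ it is the twisted adjoint action familiar from [R, RS]. Identity (9) goes back to Drinfeld's relation between the Casimir element and $S^2$ [D]. The scalar in Proposition 2 is what the usual proof obtains as a ratio of Casimir eigenvalues. Compare also the full-twist condition on relations of Nichols algebras in [F]. The positivity computation in Corollary 3 is the usual one [K, L, ARS]. Splitting off a highest weight module by duality is classical; see [HK, §3.5].

## 3. Preliminaries

Let $\alpha_1,\dots,\alpha_\theta$ be the standard basis of $\mathbb Z^\theta$. For $\gamma=\sum n_i\alpha_i$ write $|\gamma|=\sum n_i$, $\chi_\gamma=\prod\chi_i^{n_i}$ and $L_\gamma=\prod L_i^{n_i}$. Grade $T$ by $\deg x_i=\alpha_i$. Let $\Gamma$ act on $T$ by $g(y)=\chi_\gamma(g)^{-1}y$ for $y$ of degree $\gamma$. Thus $K_i(x_j)=p_{ij}x_j$ and $L_j(x_i)=p_{ij}x_i$.

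Let $\xi_i:T\to k$ be the coefficient of $x_i$, and put $\partial_i=(\xi_i\otimes\mathrm{id})\Delta$. The map $\partial_i$ lowers degrees by $\alpha_i$, and $\Delta$ is multiplicative. Hence
$$\partial_ix_j=\delta_{ij},\qquad \partial_i(yz)=(\partial_iy)z+K_i(y)\,\partial_iz,\qquad \partial_iL_j=p_{ij}L_j\partial_i .\tag{2}$$
Put $B=T/I^-$. It acts on every $U$-module through $x_i\mapsto f_i$. The next lemma is standard; see [AS] and [L, Chapter 1].

**Lemma 1.**

(a) *The grading, the action of $\Gamma$ and the maps $\partial_i$ descend to $B$. The functionals $\varepsilon\partial_{j_1}\cdots\partial_{j_t}$, $t\ge0$, have zero common kernel on $B$.*

(b) *Let $i\ne j$. In $B$ we have $x_i^{N-a_{ij}}x_j\in Bx_i^N$ for all $N\ge0$. If $a_{ij}=0$, then $x_jx_i=L_j(x_i)x_j$.*

*Proof.* (a) Let $R$ be the common kernel of these functionals on $T$. It is $\mathbb Z^\theta$-graded, stable under the $\partial_i$, and zero in degree one. It suffices to show that $R=I^-$.

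The functionals are the convolution products of the $\xi_i$. They therefore span a subalgebra of the graded dual of $T$, and $R$ is a coideal. By (2), $TRT$ is stable under the $\partial_i$. It lies in $\ker\varepsilon$, so $TRT\subset R$. Thus $R$ is an ideal, and $R\subset I^-$ by maximality. Conversely, $I^-$ is a coideal killed by the $\xi_i$, so it is stable under the $\partial_i$. As $\varepsilon(I^-)=0$, we get $I^-\subset R$.

(b) Put $z_0=x_j$ and $z_{n+1}=z_nx_i-p_{ij}p_{ii}^nx_iz_n$. By (2) and induction,
$$\partial_hz_n=0\quad(h\ne j),\qquad \partial_jz_n=\prod_{s=0}^{n-1}\big(1-p_{ii}^{\,s+a_{ij}}\big)\,x_i^n .$$
So $z_{1-a_{ij}}=0$ in $B$, by (a). For $a_{ij}=0$ this is the second claim. Since $x_iz_n\in kz_nx_i+kz_{n+1}$, the element $x_i^{N-a_{ij}}x_j$ is a combination of the $z_nx_i^{N-a_{ij}-n}$ with $0\le n\le-a_{ij}$. This gives the first claim. ∎

Call a vector *singular* if it is a nonzero weight vector killed by all $e_i$. Reordering by means of (1) shows that
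$$\widetilde U\text{ is spanned by the products (word in the }f_i)\cdot g\cdot(\text{word in the }e_i).\tag{3}$$
Let $v$ be singular of weight $\lambda$. By (3), $Uv=\sum_\beta B_\beta v$. By regularity, $B_\beta v$ is the whole weight space of $Uv$ of weight $\lambda\chi_\beta^{-1}$. In particular $Uv\in\mathcal C^{hi}$. By (1) and induction on $n\ge1$,
$$e_if_i^nv=(1+p_{ii}+\dots+p_{ii}^{n-1})\big(1-p_{ii}^{n-1}\lambda(Z_i)\big)f_i^{n-1}v .\tag{4}$$
The first factor is nonzero, because $p_{ii}$ is not a root of unity.

## 4. Two singular vectors

**Proposition 2.** *Let $v$ be a singular vector of weight $\lambda$ in a $U$-module $M$. Let $u\in T$ have degree $\beta$, and suppose that $w=uv$ is also singular. Let $J$ be a connected component of the Dynkin diagram, and let $\alpha_{i_1}+\dots+\alpha_{i_n}$ be the part of $\beta$ supported on $J$. Then the scalar*
$$c=\prod_{r}\lambda(Z_{i_r})\prod_{r<s}p_{i_ri_s}p_{i_si_r}$$
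*equals $1$.*

*Proof.* **Step 1: an action of $\widetilde U$ on $B\otimes M$.** Let $\Gamma$ act diagonally, and put
$$e_i(y\otimes m)=\partial_iy\otimes m,\tag{5}$$
$$f_j(y\otimes m)=x_jy\otimes m+L_j(y)\otimes f_jm-L_j(y)x_j\otimes Z_jm .\tag{6}$$
These operators multiply weights by $\chi_i$ and $\chi_j^{-1}$ under conjugation by $\Gamma$, which gives the first two relations in (1). The third follows from (2):
$$\begin{aligned}
e_if_j(y\otimes m)&=(\delta_{ij}y+p_{ij}x_j\partial_iy)\otimes m+p_{ij}L_j(\partial_iy)\otimes f_jm\\
&\qquad-\big(p_{ij}L_j(\partial_iy)x_j+\delta_{ij}Z_j(y)\big)\otimes Z_jm\\
&=\big(p_{ij}f_je_i+\delta_{ij}(1-Z_i)\big)(y\otimes m).
\end{aligned}$$

**Step 2: computing $u(1\otimes v)$.** The map $\varepsilon\otimes\mathrm{id}:B\otimes M\to M$ commutes with $\Gamma$ and with the $f_j$. It sends $1\otimes v$ to $v$, and both of these vectors are killed by the $e_i$. By (3), it therefore sends $a(1\otimes v)$ to $av$ for every $a\in\widetilde U$. Taking $a=e_{j_1}\cdots e_{j_t}u$ gives
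$$(\varepsilon\partial_{j_1}\cdots\partial_{j_t}\otimes\mathrm{id})\big(u(1\otimes v)\big)=e_{j_1}\cdots e_{j_t}w .$$
The right side is $w$ for $t=0$ and $0$ for $t>0$. These maps take the same values on $1\otimes w$. By Lemma 1(a),
$$u(1\otimes v)=1\otimes w .\tag{7}$$

**Step 3: applying the antipode.** Define a linear map $B\to U$, $y\mapsto\overline y$, as follows. For $y$ of degree $\gamma$, put $\overline y=L_\gamma S(y)$ if $\gamma$ is supported on $J$, and $\overline y=0$ otherwise. Here $S$ is applied to the image of $y$ in $U$.

The group elements in $L_\gamma S(y)$ cancel, so $\overline y$ is a combination of words of degree $\gamma$ in the $f_i$ with $i\in J$. In particular $\overline{g(y)}=g\overline yg^{-1}$. Let $j\in J$. From $S(f_j)=-L_j^{-1}f_j$ and $\chi_j(L_\gamma)=\chi_\gamma(K_j)$ we get
$$\overline{x_jy}=-\overline{L_j(y)}\,f_j,\qquad \overline{yx_j}=-f_j\,\overline{K_j(y)} .\tag{8}$$

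Define $\pi:B\otimes M\to M$ by $\pi(y\otimes m)=\overline ym$, and apply $\pi$ to the three terms of (6).

* If $j\in J$, the first two terms cancel by (8). The third gives $f_j\overline{Z_j(y)}Z_jm=f_jZ_j\overline ym$.
* If $j\notin J$, the first and third terms give zero. The second gives $\overline{L_j(y)}f_jm=f_j\overline ym$, by Lemma 1(b).

Thus
$$\pi f_j=f_jZ_j\,\pi\quad(j\in J),\qquad \pi f_j=f_j\,\pi\quad(j\notin J).\tag{9}$$
So $\pi(u(1\otimes v))$ is obtained from $uv$ by replacing each letter $f_j$ with $j\in J$ by $f_jZ_j$. Move each $Z_j$ to the right using $Z_jf_i=p_{ij}p_{ji}f_iZ_j$, where $p_{ij}p_{ji}=1$ for $i\notin J$. Every word of degree $\beta$ acquires the same factor $c$. Hence $\pi(u(1\otimes v))=cw$.

On the other hand, (7) gives $\pi(u(1\otimes v))=\pi(1\otimes w)=w$. Since $w\neq0$, we have $c=1$. ∎

**Corollary 3.** *Let $v$ be a singular vector. Suppose that for each singular $w\in Uv$ and each $i$ there is an $N$ with $e_i^Nf_i^Nw=0$. Then $Uv$ is simple.*

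*Proof.* Applying (4) repeatedly shows that every singular vector of $Uv$ has dominant weight.

In a nonzero submodule of $Uv$, choose a nonzero vector $w\in B_\beta v$ with $|\beta|$ minimal. Then $w$ is singular. It suffices to show that $\beta=0$, for then the submodule contains $v$.

Suppose that $\beta\ne0$, and apply Proposition 2 to a component $J$ that meets the support of $\beta$. Let $\lambda$ and $\mu$ be the weights of $v$ and $w$. For $i\in J$ we have $\mu(Z_i)=\lambda(Z_i)\prod_sp_{ii_s}p_{i_si}$. Therefore
$$1=c^2=\prod_{r=1}^nq_{i_ri_r}^2\,\lambda(Z_{i_r})\,\mu(Z_{i_r})=\prod_{r=1}^nq_{i_ri_r}^{\,2+\lambda_{i_r}+\mu_{i_r}} .\tag{10}$$
Let $t_i$ be the class of $q_{ii}$ in the $\mathbb Q$-vector space $\mathbb Q\otimes_{\mathbb Z}k^\times$. Then $t_i\ne0$ and $a_{ij}t_i=a_{ji}t_j$. As $J$ is connected, the $t_i$ with $i\in J$ are positive rational multiples of one another. This contradicts (10), where $n\ge1$ and all exponents are positive. ∎

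**Mirror form.** The definition of $U$ is symmetric in its two halves. Indeed, put
$$K_i'=L_i,\quad L_i'=K_i,\quad \chi_i'=\chi_i^{-1},\quad e_i'=-p_{ii}f_i,\quad f_i'=e_i .$$
Then $p'_{ij}=q_{ji}$, and the primed datum satisfies our three assumptions. The relations (1) and the formulas for $S$ keep their form, and the two Nichols ideals are exchanged. So Corollary 3 also holds with $e_i$ and $f_i$ interchanged throughout, including in the definition of a singular vector.

## 5. Proof of the theorem

**Splitting.** Let $M\in\mathcal C^{hi}$ be integrable. We first show that $M$ is a sum, and hence a direct sum, of simple modules generated by singular vectors. We may assume that $M=Um$ with $m\in M^\nu$.

Let $U^+$ be the subalgebra generated by the $e_i$. The space $U^+m$ is finite-dimensional, and we induct on its dimension. The case $m=0$ is trivial.

Choose a nonzero vector $v=e_{j_1}\cdots e_{j_t}m$ with $t$ maximal, and let $\lambda$ be its weight. Then $v$ is singular, and $Uv$ is simple by Corollary 3.

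By (3), $M=BU^+m$. So all weights of $M$ have the form $\nu\chi_\gamma$ with $|\gamma|\le t$. By regularity, the weight spaces of $M$ are finite-dimensional, and no $\lambda\chi_i$ is a weight of $M$.

Make $M^\vee=\bigoplus_\mu(M^\mu)^*$ into a weight module by $a\psi=\psi\circ S(a)$. Its weight spaces are the $(M^\mu)^*$. Choose $\varphi\in(M^\lambda)^*$ with $\varphi(v)=1$. Then $f_i\varphi\in(M^{\lambda\chi_i})^*=0$ for all $i$. Moreover, for $\psi\in(M^\mu)^*$ and large $N$,
$$f_i^Ne_i^N\psi=\psi\circ S(e_i)^NS(f_i)^N=0,$$
because $f_i^NM^\mu=0$. By the mirror form of Corollary 3, $P=U\varphi$ is simple.

Let $P^\perp\subset M$ be the annihilator of $P$. It is a submodule that does not contain $v$, so $Uv\cap P^\perp=0$. Since weight spaces are finite-dimensional, the annihilator of $Uv+P^\perp$ in $M^\vee$ is $(Uv)^\perp\cap P$. This is a submodule of $P$ that does not contain $\varphi$, so it is zero. Hence
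$$M=Uv\oplus P^\perp .$$
The module $P^\perp\cong M/Uv$ is generated by the image $m'$ of $m$. We have $\dim U^+m'<\dim U^+m$, since the nonzero vector $v\in U^+m$ maps to zero. This completes the induction.

**Identifying the summands.** Let $Uv$ be one of the simple summands, with $v$ singular of weight $\lambda$. If $n$ is minimal with $f_i^nv=0$, then (4) gives $\lambda(Z_i)=q_{ii}^{n-1}$. So $\lambda$ is dominant and $f_i^{\lambda_i+1}v=0$ for all $i$. Thus $Uv$ is a quotient of $L(\lambda)$.

For any dominant $\lambda$, the module $L(\lambda)$ is integrable. Indeed, it lies in $\mathcal C^{hi}$, so the $e_i$ act locally nilpotently. The vectors killed by a power of $f_i$ form a subspace that contains the generator. By Lemma 1(b) this subspace is stable under all $f_j$, so it is all of $L(\lambda)$.

By Corollary 3, $L(\lambda)$ is therefore simple whenever it is nonzero. Hence $Uv\cong L(\lambda)$, and the theorem is proved. ∎

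## 6. Complement: every dominant character occurs

The theorem does not need the following statement, which is [ARS, Theorem 4.15(1) and Corollary 4.16(1)]. We include it to show that the classification also requires no triangular decomposition.

**Proposition 4.** *The map $\lambda\mapsto L(\lambda)$ is a bijection from the dominant characters to the isomorphism classes of simple integrable modules in $\mathcal C^{hi}$.*

*Proof.* By regularity, a nonzero $L(\lambda)$ determines its highest weight $\lambda$. In view of §5, it remains to show that $L(\lambda)\ne0$ for each dominant $\lambda$.

Step 1 of Proposition 2 uses only the actions of $\Gamma$ and the $f_j$ on $M$. Apply it to $M=k$, with $\Gamma$ acting by $\lambda$ and the $f_j$ acting by zero. The vector $v=1\otimes1$ is singular of weight $\lambda$, and it generates the $\widetilde U$-module $Tv$.

Put $\partial_i'=(\mathrm{id}\otimes\xi_i)\Delta$, so that $\partial_i'(x_jy)=x_j\partial_i'y+\delta_{ij}L_i(y)$. By (1) and induction on word length, the following holds in $\widetilde U$ for $y\in T$:
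$$e_iy-K_i(y)e_i=\partial_iy-K_i(\partial_i'y)Z_i .$$
Both $\partial_i$ and $\partial_i'$ preserve the coideal $I^-$. So the right side lies in $I^-k\Gamma$ when $y\in I^-$. It follows that $I^-v=I^-Tv$ is a submodule of $Tv$. By regularity it does not contain $v$.

The mirror identity gives $I^+f_i\subset f_iI^++I^+k\Gamma$. So the subspace of $Tv$ killed by $I^+$ is stable under $\Gamma$ and the $f_i$. It contains $v$, hence equals $Tv$. Thus $Tv/I^-v$ is a $U$-module in which $v$ is singular.

By (1) and (4), the vectors $f_i^{\lambda_i+1}v$ are killed by all $e_j$. They therefore generate the submodule $\sum_iBf_i^{\lambda_i+1}v$, in which the weight $\lambda$ does not occur. Dividing by this submodule gives a nonzero quotient of $L(\lambda)$. ∎
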